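\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{thm}
\def\add{\operatorname{add}}
\def\ca{\operatorname{ca}}
\def\db{\operatorname{D^b}}
\def\depth{\operatorname{depth}}
\def\dqc{\operatorname{D_{qc}}}
\def\ds{\operatorname{D_{sg}}}
\def\edim{\operatorname{edim}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\h{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\le{\leqslant}
\def\LL{\mathcal{L}}
\def\lten{\otimes^{\mathbf{L}}}
\def\m{\mathfrak{m}}
\def\mod{\operatorname{mod}}
\def\N{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
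\def\rank{\operatorname{rank}}
\def\RR{\mathbf{R}}
\def\sing{\operatorname{Sing}}
\def\spec{\operatorname{Spec}}
\def\syz{\Omega}
\def\T{\mathcal{T}}
\def\thick{\operatorname{thick}}
\def\V{\operatorname{V}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\ZZ{\mathbb{Z}}
\begin{document}
\title[Ranks of singularity categories and generation of shifts]{Finiteness of ranks of singularity categories\\
and uniform generation of shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a quasi-excellent ring of finite Krull dimension.
We prove that the singularity category of $R$ has finite rank in the sense of Dey and Mifune: all of its objects are obtained from one module by finite direct sums, direct summands and a bounded number of extensions, with no use of shifts.
This was known for excellent Gorenstein rings and for some special isolated singularities.
We also prove it for quasi-excellent separated noetherian schemes of finite dimension.
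The main step is to show that one nonzero scalar on $R/\p$ factors through a module after every shift.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\T$ be a triangulated category and $G$ an object of $\T$.
Write $|G|_n$ for the subcategory of direct summands of those objects which are built by extensions from $n$ finite direct sums of copies of $G$.
Dey and Mifune \cite{DM}, following the definition of Dao and Takahashi \cite{DT} for module categories, introduce the {\em rank}
$$
\rank\T=\inf\{n\ge0\mid\T=|G|_{n+1}\text{ for some }G\in\T\}.
$$
If all the shifts of $G$ may be used as well, then one gets the {\em dimension} $\dim\T$ of Rouquier \cite{R}.
Thus $\dim\T\le\rank\T$.

Let $R$ be a commutative noetherian ring.
Let $\db(R)$ be the bounded derived category of finitely generated $R$-modules, and let $\ds(R)=\db(R)/\thick R$ be the {\em singularity category}.
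When $R$ is quasi-excellent of finite Krull dimension, both categories have finite dimension by a theorem of Aoki \cite{A}.
The rank of $\db(R)$ is nevertheless infinite unless $R=0$, because extensions create no cohomology in new degrees.
This obstruction disappears in $\ds(R)$, and one is led to the following problem.

\begin{prob}\label{prob}
Let $R$ be a quasi-excellent ring of finite Krull dimension.
Does $\ds(R)$ have finite rank?
\end{prob}

The finiteness of $\rank\ds(R)$ is studied in \cite[Section 2]{DM}.
It is observed there that the rank is zero for rings of finite syzygy representation type, and the following is proved in \cite[Propositions 2.6 and 2.9]{DM}.

\begin{thm}[Dey--Mifune]\label{known}
One has $\rank\ds(R)<\infty$ in each of the cases below.
\begin{enumerate}[\rm(1)]
\item
$R$ is an excellent Gorenstein ring of finite Krull dimension.
\item
$R$ is a Golod local ring with an isolated singularity, and $\dim\ds(R)<\infty$.
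\item
$(R,\m,k)$ is a quasi-excellent local ring with an isolated singularity, and $\syz^bk\in\add\syz^ak$ for some integers $a>b\ge0$.
\end{enumerate}
\end{thm}

The difficulty lies in the positive shifts.
A negative shift of a module is isomorphic in $\ds(R)$ to a syzygy, and high syzygies are controlled by a theorem of Dey, Lank and Takahashi \cite{DLT}.
To handle positive shifts, Theorem \ref{known} uses cosyzygies in case (1), and the recurrence of a syzygy of $k$ as a summand of a higher one in cases (2) and (3).
For a Cohen--Macaulay local ring with a canonical module which is Gorenstein on the punctured spectrum, Araya, Iima and Takahashi \cite[Proposition 4.4(1)]{AIT} build the first shift of a maximal Cohen--Macaulay module out of another such module.
Iterating this reaches all positive shifts, but the resulting bound on the number of extensions is exponential in the shift; see the proof of \cite[Proposition 2.12]{DM}.
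These results leave Problem \ref{prob} open even for artinian local rings.

Our main theorem solves the problem affirmatively, and does so for schemes.

\begin{thm}\label{main}
Let $X$ be a separated noetherian scheme.
\begin{enumerate}[\rm(1)]
\item
If $X$ is quasi-excellent of finite Krull dimension, then $\rank\ds(X)<\infty$.
\item
Assume only that the reduced closure of each singular point of $X$ is quasi-excellent of finite Krull dimension.
Then $\rank\ds(X)<\infty$ if and only if $\dim\ds(X)<\infty$.
\end{enumerate}
\end{thm}

The assumption in (2) is automatic for isolated singularities.
Hence Theorem \ref{main} contains the three cases of Theorem \ref{known}, and shows that the Gorenstein, Golod and syzygy conditions there can all be deleted.
We also get the corollary below.

\begin{cor}\label{cor}
\begin{enumerate}[\rm(1)]
\item
For every quasi-excellent local ring $(R,\m,k)$, the category $\db(R)/\thick(R\oplus k)$ has finite rank.
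\item
Let $X$ be a quasi-excellent separated noetherian scheme of finite Krull dimension.
Then no nonzero Verdier quotient of $\ds(X)$ admits a bounded t-structure or a bounded co-t-structure.
\end{enumerate}
\end{cor}

The category in (1) is the main subject of \cite{DM}.
Its rank is shown to be finite in \cite[Proposition 3.8]{DM} under an additional condition, which is verified when $R$ is Gorenstein on the punctured spectrum and either is Cohen--Macaulay or has finite singular locus.
For t-structures on $\ds(X)$ itself with $X$ affine, (2) is found in the appendix of \cite{K}.

For the residue field of a local ring our method requires no assumption on the ring, and gives explicit bounds.

\begin{thm}\label{local}
Let $(R,\m,k)$ be a noetherian local ring.
Put $c=\edim R-\depth R$.
\begin{enumerate}[\rm(1)]
\item
For every $i\in\ZZ$, the object $k[i]$ of $\ds(R)$ is a direct summand of a finitely generated $R$-module, and belongs to $|k\oplus k[1]\oplus\cdots\oplus k[c]|_{c+1}$.
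\item
If $\m^\ell=0$ for an integer $\ell\ge2$, then $\rank\ds(R)<(\ell-1)\cdot\min\{\ell-1,\,c+1\}$.
\end{enumerate}
\end{thm}

This paper is arranged as follows.
Section 2 contains formal lemmas, which reduce Problem \ref{prob} to building all the shifts of a given object in a bounded number of steps.
Section 3 carries this out over a ring.
The idea is to look at the truncations of $\RR\!\Hom_R(R/\p,R)$ in two ways.
Over $R/\p$, a fixed shift of $R/\p$ splits off from all long truncations up to one scalar.
In $\ds(R)$, they are modules placed in arbitrarily high cohomological degrees.
Section 4 shows that finiteness of rank is a Zariski local property, and closes with the proofs of Theorems \ref{main} and \ref{local} and Corollary \ref{cor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ranks for a general triangulated category}

This section fixes our notation and prepares three lemmas on generation without shifts.

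\begin{setup}
All subcategories in this paper are full and closed under isomorphisms.
In this section $\T$ denotes a triangulated category.
\end{setup}

First we make the operations used in the Introduction precise.

\begin{dfn}
Let $\X,\Y$ be subcategories of $\T$.
\begin{enumerate}[(1)]
\item
We write $\add\X$ for the subcategory of direct summands of finite direct sums of objects of $\X$.
We write $\X\star\Y$ for the subcategory of objects $E$ admitting an exact triangle $A\to E\to B\to A[1]$ with $A\in\X$ and $B\in\Y$.
\item
Put $|\X|_0=0$ and $|\X|_n=\add(|\X|_{n-1}\star\add\X)$ for $n>0$.
For an object $G$, put $|G|_n=|\{G\}|_n$ and $\langle G\rangle_n=|\{G[i]\mid i\in\ZZ\}|_n$.
Then $\rank\T$ (resp. $\dim\T$) is the infimum of the integers $n\ge0$ such that $\T=|G|_{n+1}$ (resp. $\T=\langle G\rangle_{n+1}$) for some $G$.
\item
We say that $\X$ has {\em finite size} if $\X\subseteq|H|_n$ for some $H\in\T$ and $n\ge0$.
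An object $A$ is called {\em uniform} if $\{A[i]\mid i\in\ZZ\}$ has finite size.
\end{enumerate}
\end{dfn}

The operation $\star$ is associative.
If $\X^\oplus$ stands for the finite direct sums of objects of $\X$, then $|\X|_n$ consists of the direct summands of objects of $\X^\oplus\star\cdots\star\X^\oplus$, with $n$ factors.
Moreover,
$$
|\X|_a\star|\X|_b\subseteq|\X|_{a+b},\qquad\big||\X|_a\big|_b\subseteq|\X|_{ab};
$$
see \cite[Section 2.2]{BV} and \cite[Remark 2.3]{DM}.
We use these facts freely.
The next lemma shows that uniformity is exactly what separates finite rank from finite dimension.

\begin{lem}\label{size}
\begin{enumerate}[\rm(1)]
\item
If $\X$ and $\Y$ have finite size, then so do $\X\star\Y$, $\add\X$, each shift $\X[i]$, and the image of $\X$ under any exact functor.
\item
The uniform objects form a thick subcategory of $\T$.
\item
One has $\rank\T<\infty$ if and only if $\dim\T<\infty$ and every object of $\T$ is uniform.
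\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\X\subseteq|H|_a$ and $\Y\subseteq|H'|_b$, then $\X\star\Y\subseteq|H\oplus H'|_{a+b}$.
The other statements are clear.

(2) This is immediate from (1).

(3) The ``only if'' part is clear.
If $\T=\langle G\rangle_n$ and $G[i]\in|H|_m$ for all $i\in\ZZ$, then $\T=|H|_{mn}$.
\end{proof}

We will often know that a morphism factors through a good object without knowing that it splits.
The following standard observation suffices in that situation.

\begin{lem}\label{fact}
Let $C\xrightarrow{v}A\xrightarrow{u}B\xrightarrow{w}C[1]$ be an exact triangle in $\T$.
If $u$ factors through an object $E$, then $A\in\add(C\star E)$.
\end{lem}

\begin{proof}
Write $u=\beta\alpha$ with $\alpha:A\to E$ and $\beta:E\to B$.
Take an exact triangle $C\xrightarrow{v'}W\xrightarrow{\pi}E\xrightarrow{w\beta}C[1]$.
There is a morphism $\gamma:W\to A$ with $\gamma v'=v$ and $u\gamma=\beta\pi$.
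As $w\beta\alpha=wu=0$, we have $\alpha=\pi\alpha'$ for some $\alpha':A\to W$.
Then $u(1-\gamma\alpha')=0$, so that $1-\gamma\alpha'=vh$ for some $h:A\to C$.
Hence $\gamma(\alpha'+v'h)=1$, and $A$ is a direct summand of $W$.
\end{proof}

The last lemma of this section lifts generation from a Verdier quotient.
It will be needed for schemes.

\begin{lem}\label{lift}
Let $\N$ be a thick subcategory of $\T$.
Let $A,H\in\T$ and $n>0$.
If $A\in|H|_n$ in $\T/\N$, then there exists $P\in\N$ such that $A\in|H\oplus P|_{2n+1}$ in $\T$.
\end{lem}

\begin{proof}
Put $\LL_m=|\{H\}\cup\N|_m$, computed in $\T$.
This is the union of the subcategories $|H\oplus P|_m$ with $P\in\N$, so we have to show that $A\in\LL_{2n+1}$.

We claim that each object $E$ built in $\T/\N$ by extensions from $n$ finite direct sums of copies of $H$ is isomorphic in $\T/\N$ to an object of $\LL_{2n-1}$.
This is trivial for $n=1$.
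For $n>1$, induction gives an exact triangle $E'\to E\to H^{\oplus r}\to E'[1]$ in $\T/\N$ with $E'\in\LL_{2n-3}$.
Represent its last morphism by a diagram $H^{\oplus r}\leftarrow B\to E'[1]$ in $\T$ whose left arrow has cone in $\N$.
Then $B\in\LL_2$, and $E$ is isomorphic in $\T/\N$ to an object of $E'\star B\subseteq\LL_{2n-1}$.
The claim follows.

Consequently there are $E\in\LL_{2n-1}$ and morphisms $\iota:A\to E$ and $\rho:E\to A$ in $\T/\N$ with $\rho\iota=1$.
Write $\iota=\alpha s^{-1}$ and $\rho=s'^{-1}\beta$, where $s:A'\to A$ and $s':A\to A''$ are morphisms of $\T$ with cones in $\N$.
The morphism $\beta\alpha:A'\to A''$ of $\T$ becomes invertible in $\T/\N$, so its cone lies in $\N$.
It factors through $E$, and Lemma \ref{fact} gives $A'\in\LL_{2n}$.
Therefore $A\in A'\star\N\subseteq\LL_{2n+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finiteness of ranks and generating shifts over a ring}

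In this section we solve Problem \ref{prob}.
The following conventions are in force.

\begin{setup}
Let $R$ be a commutative noetherian ring, and $\mod R$ the category of finitely generated $R$-modules.
For an ideal $I$ we regard $\mod R/I$ as a subcategory of $\db(R)$ or of $\ds(R)$; both of these categories are $R$-linear.
We write $\syz^nM$ for an $n$th syzygy of a module $M$ in a resolution by finitely generated free modules.
Recall that $\syz^nM\cong M[-n]$ in $\ds(R)$, and that each object of $\ds(R)$ is isomorphic to a shift of a finitely generated module.
The set $\sing R$ of primes $\p$ with $R_\p$ not regular is closed under specialization.
\end{setup}

Our hypotheses are expressed through the cohomology annihilator of Iyengar and Takahashi \cite{IT}.

\begin{dfn}
For a commutative noetherian ring $A$, let $\ca(A)$ be the ideal of those $f\in A$ for which there is an integer $s$ such that $f\Ext_A^j(M,N)=0$ for all $j\ge s$ and all $M,N\in\mod A$.
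\end{dfn}

If $A$ is a field, then $\ca(A)=A$.
Quasi-excellence enters our arguments only through the following known result.

\begin{lem}[Dey--Lank--Takahashi]\label{ca}
If $A$ is a quasi-excellent domain of finite Krull dimension, then $\ca(A)\ne0$.
\end{lem}

\begin{proof}
By \cite[Corollary 3.12]{DLT} there are $G\in\mod A$ and integers $s,n\ge0$ such that the $s$th syzygy of every finitely generated $A$-module lies in $|G|_n$, where $|G|_n$ is formed in $\mod A$ by means of short exact sequences.
As $G$ is free at the generic point, multiplication on $G$ by some $0\ne f\in A$ factors through a free module.
Then $f$ kills $\Ext_A^{>0}(G,-)$.
Hence $f^n$ kills $\Ext_A^{>0}(L,-)$ for all $L\in|G|_n$, and so it kills $\Ext_A^{>s}(M,-)$ for all $M\in\mod A$.
\end{proof}

We begin with modules, leaving their shifts aside.
The next lemma is a derived category version of the induction used in \cite[Section 5]{IT}; see also \cite[Lemma 4.5 and Proposition 4.6]{AIT}.
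We include the short proof.

\begin{lem}\label{mod}
Let $I$ be an ideal of $R$ such that $\ca(R/\p)\ne0$ for all $\p\in\V(I)$.
Then $\mod R/I$ has finite size in $\db(R)$, and hence in $\ds(R)$.
\end{lem}

\begin{proof}
By noetherian induction we may assume that $I\ne R$ and that $\mod R/J$ has finite size for every ideal $J\supsetneq I$.
Let $M\in\mod R/I$.
If $I$ is not prime, choose $a,b\notin I$ with $ab\in I$.
The exact sequence $0\to aM\to M\to M/aM\to0$ shows that $\mod R/I\subseteq(\mod R/(I,b))\star(\mod R/(I,a))$, and we are done.

Suppose that $A=R/I$ is a domain.
Choose $0\ne f\in A$ and $s\ge2$ such that $f$ kills $\Ext_A^s(-,-)$ on $\mod A$.
Put $N=\syz_A^{s-1}M$.
Since $f$ kills $\Ext_A^1(N,\syz_AN)$, multiplication by $f$ on $N$ factors through a finitely generated free $A$-module.
It is injective, as $N$ is a submodule of a free $A$-module.
Lemma \ref{fact} yields $N\in\Y:=\add((\mod A/fA)[-1]\star\add A)$.
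Therefore
$$
M\in\add A\star(\add A)[1]\star\cdots\star(\add A)[s-2]\star\Y[s-1].
$$
The right-hand side does not depend on $M$, and it has finite size by Lemma \ref{size}(1).
\end{proof}

Koszul complexes allow us to replace $R$-modules with modules over a quotient ring.
For this way of using them, see Takahashi \cite{T}.
If $K$ is a bounded complex of finitely generated free $R$-modules, then $K\otimes_R-$ preserves perfect complexes, so it induces an $R$-linear exact endofunctor of $\ds(R)$.

\begin{lem}\label{kos}
Let $K$ be the Koszul complex on generators $x_1,\dots,x_m$ of an ideal $I$ of $R$.
\begin{enumerate}[\rm(1)]
\item
For each $N\in\mod R$ one has $K\otimes_RN\in(\mod R/I)[m]\star\cdots\star(\mod R/I)[1]\star\mod R/I$.
\item
If $I$ kills the identity morphism of $Y\in\ds(R)$, then $Y$ is a direct summand of $K\otimes_RY$.
\item
One has $\ds(R)=\thick\{R/\p\mid\p\in\sing R\}$.
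\end{enumerate}
\end{lem}

\begin{proof}
(1) The truncation triangles give $K\otimes_RN\in\h_m(K\otimes_RN)[m]\star\cdots\star\h_0(K\otimes_RN)$, and $I$ kills Koszul homology.

(2) Tensoring $Y$ with the Koszul complex on $x_1$ gives the cone of $x_1:Y\to Y$.
This morphism is zero, so the cone is $Y\oplus Y[1]$.
Now repeat with $x_2,\dots,x_m$.

(3) Let $M\in\mod R$, and let $J$ be the annihilator of the identity morphism of $M$ in $\ds(R)$.
Suppose that $R_\p$ is regular.
Then some syzygy $N$ of $M$ is free at $\p$, so multiplication on $N$ by some $f\notin\p$ factors through a free module.
As $N$ is a shift of $M$ in $\ds(R)$, we get $f\in J$.
Thus $\V(J)\subseteq\sing R$.
By (1) and (2) the object $M$ lies in $\thick(\mod R/J)$, and every finitely generated $R/J$-module is filtered by modules $R/\p$ with $\p\in\V(J)$.
\end{proof}

The following proposition is the heart of the paper.
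What matters is that the element $g$ does not depend on $i$.

\begin{prop}\label{key}
Let $\p$ be a prime ideal of $R$ with $\ca(R/\p)\ne0$.
Then there exists $g\in R\setminus\p$ with the following property: for every $i\in\ZZ$, the morphism $g:(R/\p)[i]\to(R/\p)[i]$ factors in $\ds(R)$ through a finitely generated $R$-module.
\end{prop}

\begin{proof}
Put $A=R/\p$, and let $L$ be its field of fractions.
Choose $0\ne f\in A$ and $s\ge0$ such that $f$ kills $\Ext_A^j(-,-)$ on $\mod A$ for all $j\ge s$.
Let $E$ be an injective resolution of the $R$-module $R$, and set $C=\Hom_R(A,E)$.
This is a complex of $A$-modules with $\h^j(C)=\Ext_R^j(A,R)$.
Hence each soft truncation $C_j=\tau^{\le j}C$ can be viewed as an object of $\db(A)$.
Put $t=\depth R_\p$ and $u=t+s$.

(a) First we work in $\db(A)$.
We have $\h^t(C_u)\otimes_AL\cong\Ext_{R_\p}^t(L,R_\p)\ne0$.
As $L$ is a field, $L[-t]$ is a direct summand of $C_u\otimes_AL$ in $\db(L)$.
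Since the formation of $\Hom$ in $\db(A)$ commutes with localization, we can clear denominators to get morphisms
$$
A[-t]\xrightarrow{\alpha}C_u\xrightarrow{\beta}A[-t]
$$
whose composition is multiplication by some $0\ne h\in A$.

Let $j\ge u$, and consider the exact triangle $C_u\xrightarrow{\iota}C_j\to D\to C_u[1]$.
The cohomology of $D$ lies in degrees greater than $u$, so we may represent $D$ by a bounded complex of finitely generated $A$-modules with $D^l=0$ for $l\le u$.
Let $Z\subseteq D$ be the subcomplex of cocycles.
Both $Z$ and $D/Z$ have zero differential, so each of them is a finite direct sum of complexes $M[-l]$ with $M\in\mod A$ and $l>u$.
For such a complex, the module
$$
\Hom_{\db(A)}(M[-l],A[1-t])=\Ext_A^{l+1-t}(M,A)
$$
is killed by $f$, because $l+1-t\ge s$.
The exact triangle $Z\to D\to D/Z\to Z[1]$ now shows that $f^2$ kills the last term of the exact sequence
$$
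\Hom_{\db(A)}(C_j,A[-t])\to\Hom_{\db(A)}(C_u,A[-t])\to\Hom_{\db(A)}(D,A[1-t]).
$$
Hence $f^2\beta=\beta_j\iota$ for some $\beta_j:C_j\to A[-t]$, and $\beta_j\iota\alpha=f^2h$.
Let $g\in R\setminus\p$ be a lift of $f^2h$.
Restricting scalars to $R$, we conclude that $g:A[-t]\to A[-t]$ factors through $C_j$ in $\db(R)$ for every $j\ge u$.

(b) Next we compute $C_j$ in $\ds(R)$.
Let $F$ be a resolution of $A$ by finitely generated free $R$-modules, and put $(-)^*=\Hom_R(-,R)$.
Then $C\cong F^*$ in the derived category of $R$.
Consider the perfect complex
$$
P=(0\to F_0^*\to F_1^*\to\cdots\to F_{j+1}^*\to0)
$$
with $F_0^*$ in degree zero, and put $N_j=\h^{j+1}(P)\in\mod R$.
(This is the Auslander--Bridger transpose of $\syz_R^jA$.)
As $\tau^{\le j}P=\tau^{\le j}F^*\cong C_j$, there is an exact triangle $C_j\to P\to N_j[-j-1]\to C_j[1]$.
Therefore $C_j\cong N_j[-j-2]$ in $\ds(R)$.

Finally, let $i\in\ZZ$.
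Take $j\ge u$ so large that $r:=j+2-t-i\ge0$.
By (a) and (b), the morphism $g:A[i]\to A[i]$ factors in $\ds(R)$ through $C_j[t+i]\cong N_j[-r]\cong\syz^rN_j$.
\end{proof}

We are ready for the main result of this section.

\begin{thm}\label{ring}
Suppose that $\ca(R/\p)\ne0$ for all $\p\in\sing R$.
Then every object of $\ds(R)$ is uniform.
In particular, $\rank\ds(R)<\infty$ if and only if $\dim\ds(R)<\infty$.
\end{thm}

\begin{proof}
By Lemmas \ref{size}(2)(3) and \ref{kos}(3), it is enough to prove that $A=R/\p$ is uniform for each $\p\in\sing R$.
Note that $\V(\p)\subseteq\sing R$.
By noetherian induction we may assume that $R/\q$ is uniform for all primes $\q\supsetneq\p$.
Choose $g\in R\setminus\p$ as in Proposition \ref{key}.
The module $A/gA$ is filtered by modules $R/\q$ with $\q\supsetneq\p$, so the subcategory
$$
\X=\{(A/gA)[i]\mid i\in\ZZ\}
$$
of $\ds(R)$ has finite size.
Let $K$ be the Koszul complex on a system of generators of $\p$.
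By Lemmas \ref{kos}(1), \ref{mod} and \ref{size}(1), the subcategory
$$
\Y=\{K\otimes_RN\mid N\in\mod R\}
$$
also has finite size.

Fix $i\in\ZZ$.
Multiplication by $g$ on $A[i]$ factors through some $N\in\mod R$.
Hence multiplication by $g$ on $K\otimes_RA[i]$ factors through $K\otimes_RN$.
By Lemma \ref{kos}(2) the object $A[i]$ is a direct summand of $K\otimes_RA[i]$, and so multiplication by $g$ on $A[i]$ factors through $K\otimes_RN\in\Y$.
As $g$ is a non-zerodivisor on $A$, there is an exact triangle
$$
(A/gA)[i-1]\to A[i]\xrightarrow{g}A[i]\to(A/gA)[i].
$$
Lemma \ref{fact} gives $A[i]\in\add(\X\star\Y)$.
This subcategory is independent of $i$ and has finite size.
Thus $A$ is uniform.
\end{proof}

The answer to Problem \ref{prob} follows at once.

\begin{cor}\label{qe}
If $R$ is quasi-excellent of finite Krull dimension, then $\ds(R)=|G|_n$ for some $G\in\mod R$ and $n>0$.
\end{cor}

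\begin{proof}
Lemma \ref{ca} shows that $\ca(R/\p)\ne0$ for all $\p\in\spec R$.
By Lemma \ref{mod}, the subcategory $\mod R$ of $\ds(R)$ has finite size.
As every object is a shift of a module, $\dim\ds(R)$ is finite.
Theorem \ref{ring} gives $\ds(R)=|H|_n$ for some $H$ and $n>0$.
This equality persists when $H$ is replaced with any of its shifts, and one of them is isomorphic to a finitely generated module.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finiteness of ranks and gluing open subschemes}

In this section we pass from rings to schemes.
We adapt the method by which Neeman \cite{N} glues strong generators, with Lemma \ref{lift} taking care of the perfect complexes.

\begin{setup}
Let $X$ be a separated noetherian scheme.
Let $\dqc(X)$ be the derived category of complexes of $\OO_X$-modules with quasi-coherent cohomology, and $\db(X)$ its thick subcategory of complexes with bounded coherent cohomology.
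The latter is equivalent to the bounded derived category of coherent sheaves.
Its Verdier quotient by the perfect complexes is $\ds(X)$.
For $E\in\dqc(X)$ we put
$$
\|E\|_n=\big|\{E^{(\Lambda)}\mid\Lambda\text{ is a set}\}\big|_n\subseteq\dqc(X),
$$
where $E^{(\Lambda)}$ is the coproduct of copies of $E$ indexed by $\Lambda$.
\end{setup}

We need three known facts on open subschemes.
The first is standard, the second is a consequence of \cite[Proposition 5.2.2]{TT}, and the third is contained in \cite[Theorem 6.2]{N}.

\begin{lem}\label{open}
Let $j:U\to X$ be an open immersion.
\begin{enumerate}[\rm(1)]
\item
The functor $j^*:\db(X)\to\db(U)$ is essentially surjective.
Hence so is $j^*:\ds(X)\to\ds(U)$.
\item
{\rm(Thomason--Trobaugh)}
Every perfect complex on $U$ is a direct summand of $j^*P$ for some perfect complex $P$ on $X$.
\item
{\rm(Neeman)}
There exist a perfect complex $Q$ on $X$ and an integer $b>0$ such that $\RR j_*\OO_U\in\|Q\|_b$.
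\end{enumerate}
\end{lem}

The next lemma removes infinite coproducts.
Its proof is the argument of Bondal and Van den Bergh \cite[Section 2.2]{BV}, which we repeat in order to check that no shifts are introduced.

\begin{lem}\label{cpt}
Let $E,F\in\db(X)$ and $n>0$.
If $F\in\|E\|_n$, then $F\in|E|_n$ in $\db(X)$.
\end{lem}

\begin{proof}
Let $\X_n$ (resp. $\Y_n$) consist of the objects built by extensions from $n$ finite (resp. arbitrary) coproducts of copies of $E$.
It suffices to prove that every morphism $\phi:F\to W$ with $F\in\db(X)$ and $W\in\Y_n$ factors through an object of $\X_n$, since this can be applied to a split monomorphism.

As $X$ is noetherian, sheaf cohomology and $\mathcal{E}xt^i(\mathcal{F},-)$ for a coherent sheaf $\mathcal{F}$ commute with coproducts of quasi-coherent sheaves.
Since $E$ and $F$ are bounded, it follows that $\Hom(F,E^{(\Lambda)})=\Hom(F,E)^{(\Lambda)}$.
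This settles the case $n=1$.

Let $n>1$, and take an exact triangle $W'\to W\to W''\to W'[1]$ with $W'\in\Y_{n-1}$ and $W''\in\Y_1$.
The composition $F\to W\to W''$ factors through some $E''\in\X_1$.
Form an exact triangle $F'\to F\to E''\to F'[1]$ in $\db(X)$, and extend $\phi$ and $E''\to W''$ to a morphism of triangles.
By induction, its component $F'\to W'$ factors through some $E'\in\X_{n-1}$.
Complete the composition $E''\to F'[1]\to E'[1]$ to an exact triangle $E'\to\widetilde E\to E''\to E'[1]$.
We obtain morphisms of triangles
$$
(F'\to F\to E'')\longrightarrow(E'\to\widetilde E\to E'')\longrightarrow(W'\to W\to W'').
$$
The difference between $\phi$ and the composition $F\to\widetilde E\to W$ vanishes on $F'$, so it factors through $E''$.
Hence $\phi$ factors through $\widetilde E\oplus E''\in E'\star(E''\oplus E'')\subseteq\X_n$.
\end{proof}

Now we show that finiteness of rank can be tested on an open cover.

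\begin{prop}\label{glue}
Let $X=U_1\cup\cdots\cup U_r$ be an open cover.
Then $\ds(X)$ has finite rank if and only if $\ds(U_a)$ has finite rank for all $1\le a\le r$.
\end{prop}

\begin{proof}
The ``only if'' part follows from Lemma \ref{open}(1).
We prove the converse.
For a nonempty subset $\sigma$ of $\{1,\dots,r\}$, let $j_\sigma:U_\sigma\to X$ be the inclusion of $U_\sigma=\bigcap_{a\in\sigma}U_a$.
By Lemma \ref{open}(1) each $\ds(U_\sigma)$ has finite rank.
Using Lemma \ref{open}(1)(3) and taking direct sums, we find $H\in\db(X)$, a perfect complex $Q$ on $X$ and integers $n,b>0$ such that
$$
\ds(U_\sigma)=|j_\sigma^*H|_n\quad\text{and}\quad\RR j_{\sigma*}\OO_{U_\sigma}\in\|Q\|_b\quad\text{for all }\sigma.
$$

Fix $F\in\db(X)$, and put $F_\sigma=j_\sigma^*F[1-\#\sigma]$.
By Lemmas \ref{lift} and \ref{open}(2) there is a perfect complex $P$ on $X$, depending on $F$, such that $F_\sigma\in|j_\sigma^*(H\oplus P)|_{2n+1}$ in $\db(U_\sigma)$ for all $\sigma$.
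Put $E=(H\oplus P)\lten Q$, which is an object of $\db(X)$.
The projection formula gives
$$
\RR j_{\sigma*}j_\sigma^*(H\oplus P)\cong(H\oplus P)\lten\RR j_{\sigma*}\OO_{U_\sigma}\in\|E\|_b.
$$
Therefore $\RR j_{\sigma*}F_\sigma\in\|E\|_{(2n+1)b}$.
Induction on $r$ with Mayer--Vietoris triangles shows that $F$ is built by extensions from the $2^r-1$ objects $\RR j_{\sigma*}F_\sigma$, each used once.
Hence $F\in\|E\|_m$, where $m=(2^r-1)(2n+1)b$.
By Lemma \ref{cpt} we have $F\in|E|_m$ in $\db(X)$.

Since $P\lten Q$ is perfect, $E\cong H\lten Q$ in $\ds(X)$.
Neither $H\lten Q$ nor $m$ depends on $F$.
We conclude that $\ds(X)=|H\lten Q|_m$.
\end{proof}

It remains to deduce the results announced in the Introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Cover $X$ by finitely many affine open subschemes $\spec R$.
By Proposition \ref{glue}, to see that $\ds(X)$ has finite rank it is enough to check that each $\ds(R)$ does.
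In the situation of (1) this is Corollary \ref{qe}.

In (2), only the ``if'' part requires proof.
Each $\ds(R)$ has finite dimension by Lemma \ref{open}(1).
For $\p\in\sing R$, the scheme $\spec R/\p$ is open in the reduced closure of a singular point of $X$.
So $R/\p$ is a quasi-excellent domain of finite Krull dimension, and $\ca(R/\p)\ne0$ by Lemma \ref{ca}.
Now Theorem \ref{ring} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Rank does not increase under Verdier quotients, so (1) follows from Corollary \ref{qe}.
Let $\T$ be a nonzero Verdier quotient of $\ds(X)$ as in (2).
By Theorem \ref{main}(1) we can write $\T=|H|_n$.
If $\Hom_\T(H,H[i])=0$ for some $i$, then $\Hom_\T(Y,Z[i])=0$ for all $Y,Z\in\T$, and taking $Z=Y[-i]$ gives $\T=0$.
Thus $\Hom_\T(H,H[i])\ne0$ for all $i\in\ZZ$.
On the other hand, a bounded t-structure would force this group to vanish for $i\ll0$, and a bounded co-t-structure would force it to vanish for $i\gg0$.
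\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Apply Proposition \ref{key} to $\p=\m$.
The element $g$ is then a unit, so each shift of $k$ is a direct summand in $\ds(R)$ of a finitely generated module.
Applying this to $k[i+r]$, we see that for all $i\in\ZZ$ and $r\ge0$ the object $k[i]$ is a direct summand of an $r$th syzygy.

(1) Take $r=\depth R$.
Then $k[i]$ is a direct summand of a module $N$ with $\depth N\ge\depth R$.
Let $K$ be the Koszul complex on a minimal system of generators of $\m$.
By Lemma \ref{kos}(2), the object $k[i]$ is a direct summand of $K\otimes_Rk[i]$, and hence of $K\otimes_RN$.
The modules $\h_j(K\otimes_RN)$ are finite-dimensional $k$-vector spaces.
They vanish unless $0\le j\le c$, by the depth sensitivity of the Koszul complex.
Hence $k[i]\in|k\oplus k[1]\oplus\cdots\oplus k[c]|_{c+1}$.

(2) A first syzygy in a minimal free resolution is killed by $\m^{\ell-1}$, so it belongs to $|k|_{\ell-1}$.
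Every object of $\ds(R)$ is a shift of such a module, which gives $\ds(R)=\langle k\rangle_{\ell-1}$.
The case $r=1$ above shows that $k[i]\in|k|_{\ell-1}$ for all $i\in\ZZ$.
Together with (1), this yields
$$
\ds(R)=|k|_{(\ell-1)^2}=|k\oplus k[1]\oplus\cdots\oplus k[c]|_{(\ell-1)(c+1)},
$$
and the inequality follows.
\end{proof}

\begin{rem}
\begin{enumerate}[(1)]
\item
Theorem \ref{main}(1) is false for general noetherian schemes.
Indeed, if $\ds(R)$ is the thick closure of one object, then $\sing R$ is closed by \cite[Lemma 2.9]{IT2}.
\item
The graded analogue of Corollary \ref{qe} is also false.
Let $k$ be a field and $R=k[x]/(x^2)$ with $\deg x=1$.
The singularity category of $\ZZ$-graded $R$-modules is equivalent to $\db(k)$, which has dimension zero and infinite rank.
\item
Our arguments compare the finiteness of $\rank\ds(X)$ and $\dim\ds(X)$.
They do not decide whether these two numbers are always equal.
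\end{enumerate}
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
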